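\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MMS}{\text{MMS}}
\newcommand{\GMMS}{\text{G-MMS}}
\newcommand{\TPS}{\text{TPS}}
\newcommand{\PoC}{\text{PoC}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}

\title{\bf The Price of Connectivity for Any Number of Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that indivisible goods are the vertices of a graph and that each of $n$ agents must receive a connected set.
What fraction of the unconstrained maximin share (MMS) can still be guaranteed?
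Bei, Igarashi, Lu, and Suksompong introduced the price of connectivity to measure this loss, and for more than two agents they found its value on paths and stars.
We determine it for every $n$ and every graph that is not $n$-connected: it equals the largest number $k$ of components that can be left by deleting $n-1$ vertices.
Moreover, agents with different additive utilities can always receive $1/k$ of their MMS simultaneously, and this is optimal on each such graph.
On $n$-connected graphs, every agent can receive $(n+1)/(2n)$ of her MMS, and this factor is tight for every $n$.
Our main tool is a covering theorem for monotone utilities.
It also gives the optimal guarantee for the truncated proportional share on every graph with at least $2n-1$ vertices, and it determines the price under subadditive utilities up to an additive term of $2n-2$.
\end{abstract}

\section{Introduction}

The \emph{maximin share (MMS)} of \citet{Budish11} is a standard benchmark for dividing indivisible goods among $n$ agents.
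An agent's MMS is the value of the worst bundle in her best partition of the goods into $n$ bundles.
With additive utilities, one cannot always give all agents their full MMS, but one can give them a constant fraction of it \citep{KurokawaPrWa18}.

Such guarantees assume that any set of goods is a usable bundle.
This fails for plots of land or rooms in a building, where a scattered bundle may be of little use.
In the model of \citet{BouveretCeEl17}, the goods are therefore the vertices of a connected graph, and each bundle has to induce a connected subgraph.
\citet{BeiIgLuSu22} asked how much of the MMS survives this requirement, and how the loss depends on the graph.
They defined the \emph{price of connectivity (PoC)} of a graph as the worst-case ratio between the MMS and its analogue for connected partitions.

For two agents, they showed that the PoC of a graph with a cut vertex is the largest number of components left by deleting one vertex, and that the PoC of a biconnected graph is at most $4/3$.
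For more agents, they computed the PoC of paths and stars.
On other graphs with $m$ goods, their bound on the PoC is $m-n+1$, and their guarantee is a $1/(m-n+1)$ fraction of the MMS.
These bounds ignore the structure of the graph, and to our knowledge no better general bound has appeared.

Two difficulties arise beyond two agents.
First, the two-agent proofs rest on cut vertices and ear decompositions, which do not describe separators of larger size.
Second, with two agents, cut-and-choose turns one good partition into a fair allocation.
With three agents this reduction is lost, so even an exact formula for the PoC would not say what can be promised to agents who disagree about the goods.

\subsection{Our Contributions}

We resolve both difficulties. The answer is governed by one parameter:
\[
k(G,n) := \text{the largest number of components left by deleting $n-1$ vertices of $G$}.
\]
When $m>n$, we have $k(G,n)=1$ exactly if $G$ is $n$-connected.
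Table~\ref{table:summary} lists the main results.

\renewcommand{\arraystretch}{1.4}
\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Class of graphs & PoC & Optimal MMS guarantee & Previously known \\ \hline\hline
Not $n$-connected & $k(G,n)$ & $1/k(G,n)$ & $n=2$; paths; stars \\ \hline
$n$-connected & $\le \frac{2n}{n+1}$ & $\ge \frac{n+1}{2n}$ & $n=2$ \\ \hline
\end{tabular}
\caption{Results for $n$ agents with additive utilities and $m>n$ goods. The first row is exact for every graph in the class. Both bounds in the second row are attained by $K_{n,2n-1}$. The last column refers to \citet{BeiIgLuSu22}.}
\label{table:summary}
\end{table}

In \textbf{Section~\ref{sec:cover}}, we prove a covering theorem for monotone utilities.
Given a target value for each agent, either some connected allocation meets all the targets, or the goods can be covered by a few bundles that all fall short of one agent's target.
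The number of these bundles is controlled by a separator with fewer than $n$ vertices.

In \textbf{Section~\ref{sec:low}}, we deduce our main result.
If $G$ is not $n$-connected, its PoC is exactly $k(G,n)$, and the best fraction of the MMS that can be guaranteed to agents with arbitrary additive utilities is exactly $1/k(G,n)$.
On these graphs, then, disagreement among the agents costs nothing in the worst case.
This contrasts with the complete graph, where the PoC is $1$ but the full MMS cannot be guaranteed.
The earlier formulas for cut vertices, paths, and stars are special cases.

In \textbf{Section~\ref{sec:high}}, we treat the remaining graphs.
On an $n$-connected graph, every agent can receive $(n+1)/(2n)$ of her MMS, and this is tight for every $n$.
For $n=2$ this is the earlier factor $3/4$.
It follows that the PoC is less than $2$ if and only if the graph is $n$-connected.
We do not determine the optimal guarantee on each individual $n$-connected graph.
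That question includes the open problem of finding the best MMS approximation without any constraints.

In \textbf{Section~\ref{sec:other}}, we give two further applications of the covering theorem.
For the truncated proportional share, a benchmark at least as demanding as the MMS, we find the optimal guarantee on \emph{every} graph with at least $2n-1$ vertices.
For subadditive utilities, we show that the price lies between $k(G,n)$ and $k(G,n)+2n-2$.

Our results are existence theorems. The proofs are finite local searches, and we do not claim that they run in polynomial time.

\subsection{Related Work}

The closest work is that of \citet{BeiIgLuSu22}.
Our lower bound in Theorem~\ref{thm:low} extends their instance for a cut vertex, and our choice of terminals in Theorem~\ref{thm:high} extends their treatment of valuable goods in biconnected graphs.

Most other work on this model measures fairness against the \emph{graph maximin share}, which is defined using connected partitions only and can be much smaller than the MMS.
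It can be guaranteed in full on trees \citep{BouveretCeEl17}, and up to constant factors on cycles \citep{LoncTr20}, on $d$-claw-free graphs for fixed $d$ \citep{Lonc23}, and on block-cactus and complete multipartite graphs \citep{BlazejDeLo25}.
Our guarantees hold for this smaller benchmark as well, although they need not be tight for it.
\citet{BeiLaLuSu24} studied prices of connectivity for egalitarian and utilitarian welfare, and \citet{BeiHuSu26} studied ordinal maximin shares when the edges of a graph form a divisible resource.
For relaxations of envy-freeness, see \citet{BiloCaFl22} and \citet{BousquetCoToZe26}.

With a single utility function, our problem becomes one of partitioning a weighted graph into connected parts.
The basic result for highly connected graphs is the theorem of \citet{Gyori78} and \citet{Lovasz77}.
Weighted versions are due to \citet{ChenKlLo07} and \citet{ChandranChIs18}, and \citet{HajiaghayiJaKaMo26} recently gave polynomial-time algorithms.
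Our Lemma~\ref{lem:cascade} is Gy\H{o}ri's cascade argument, as presented by \citet{HoyerTh16}, restated for an abstract family of tuples.
The lexicographic optimization in our covering theorem is inspired by the same argument.
For arbitrary graphs, the balanced crown decomposition of \citet{CaselFrIs21} consists of a separator, light components, and connected parts whose weights lie within a factor of $3$ of a target.
The bound $\PoC(G,n)\le k(G,n)$ can also be extracted from their decomposition when $k(G,n)\ge3$.
However, the factor $3$ is too large for $k(G,n)\le 2$, and the decomposition does not handle agents with different utilities.

\section{Preliminaries}
\label{sec:prelim}

There are $n\ge2$ agents and a set $M$ of $m$ goods, which is the vertex set of a connected graph $G$.
A \emph{bundle} is a subset of $M$.
It is \emph{connected} if it is empty or induces a connected subgraph.
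A \emph{connected allocation} is a partition $(M_1,\dots,M_n)$ of $M$ into connected bundles, with $M_i$ going to agent $i$.
Agent $i$ has a monotone utility function $u_i$ with $u_i(\emptyset)=0$.
Utilities are additive except in Sections~\ref{sec:cover} and~\ref{sec:subadditive}.

Since $G$ is connected, any $n$ disjoint connected bundles can be enlarged to a connected allocation: repeatedly add an unallocated good to a bundle adjacent to it.
By monotonicity, it therefore suffices to find disjoint connected bundles of the required values.

\begin{definition}
For a utility function $u$, the \emph{maximin share} $\MMS(u,n)$ is the maximum of $\min_j u(P_j)$ over all partitions $(P_1,\dots,P_n)$ of $M$.
The \emph{graph maximin share} $\GMMS(G,u,n)$ is the same maximum over partitions into connected bundles.
The \emph{price of connectivity} is
\[
\PoC(G,n):=\sup_u \frac{\MMS(u,n)}{\GMMS(G,u,n)},
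\]
where $u$ ranges over additive functions and $0/0$ is read as $1$.
The \emph{optimal MMS guarantee} $\alpha(G,n)$ is the supremum of the numbers $\alpha$ such that, for all additive $u_1,\dots,u_n$, some connected allocation gives each agent $i$ at least $\alpha\cdot\MMS(u_i,n)$.
\end{definition}

Considering agents with identical utilities shows that
\begin{equation}
\label{eq:alpha}
\alpha(G,n)\le 1/\PoC(G,n).
\end{equation}
If $m\le n$, both quantities equal $1$, so we assume from now on that $m>n$.

We also use a benchmark due to \citet{BabaioffEzFe22}.

\begin{definition}
For additive $u$, the \emph{truncated proportional share} $\TPS(u,n)$ is the largest $z\ge0$ such that $\sum_{g\in M}\min\{u(g),z\}\ge nz$.
\end{definition}

A bundle worth at least $z$ is still worth at least $z$ after the value of each good is capped at $z$.
Applying this to the bundles of a maximin partition gives $\TPS(u,n)\ge\MMS(u,n)$.

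We write $c(H)$ for the number of components of a graph $H$, so that
\[
k(G,n)=\max_{S\subseteq M,\ |S|=n-1} c(G-S).
\]
We abbreviate this to $k$ when $G$ and $n$ are clear.
A graph is \emph{$n$-connected} if it has more than $n$ vertices and remains connected whenever fewer than $n$ vertices are deleted.
Since $m>n$, a separator with fewer than $n$ vertices can be enlarged to one with exactly $n-1$ vertices.
Hence $k=1$ if and only if $G$ is $n$-connected.
Finally, deleting a vertex lowers the number of components by at most one, so
\begin{equation}
\label{eq:components}
c(G-S)\le k+(n-1-|S|)\qquad\text{whenever } |S|\le n-1.
\end{equation}

\section{Maximin Share Fairness}

\subsection{A Covering Theorem}
\label{sec:cover}

In this subsection, utilities are only assumed to be monotone.
Give each agent $i$ a \emph{target} $\theta_i\ge0$.
A bundle $X$ is \emph{acceptable} to $i$ if $u_i(X)\ge\theta_i$, and \emph{light} for $i$ otherwise.

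\begin{theorem}
\label{thm:cover}
For any monotone utilities and any targets, at least one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some connected allocation gives every agent a bundle acceptable to her.
\item There are an agent $i$ and sets $S_0\subseteq S\subseteq M$ with $|S|\le n-1$ such that $M\setminus S_0$ is the union of at most
\[
2\,|S\setminus S_0|+c(G-S)
\]
bundles that are light for $i$.
\end{enumerate}
\end{theorem}

The idea is to serve as many agents as possible and then explore the graph, entering each allocated bundle through one vertex, its pivot.
The pivots form the set $S$.
If an unserved agent accepts a suitable part of a bundle, she takes that part and displaces the owner.
The displaced agent may have entirely different utilities, so we measure progress by a score that depends only on the shapes of the bundles.

\begin{proof}
A \emph{packing} is a collection of disjoint nonempty connected bundles that can be assigned to distinct agents so that each bundle is acceptable to its agent.
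Let $\nu$ be the largest size of a packing, and call a packing of this size \emph{maximum}.
If $\nu=n$, then (a) holds, so assume that $\nu\le n-1$.
A good is \emph{covered} by a packing if it lies in one of its members.

\medskip\noindent\emph{Layerings.}
Let $\cP$ be a maximum packing.
Consider a sequence $L_1,\dots,L_t$, possibly empty, of disjoint nonempty connected bundles called \emph{layers}, each of one of two kinds:
\begin{itemize}
\item a \emph{held} layer $L_j$ is a member of $\cP$, together with a chosen \emph{pivot} $x_j\in L_j$;
\item a \emph{free} layer contains no good covered by $\cP$.
\end{itemize}
Let $U_j=L_1\cup\dots\cup L_j$, and let $W_j$ be $U_j$ with all pivots removed.
Call the index $j$ \emph{closed} if no edge joins $W_j$ to $M\setminus U_j$.
In particular, $0$ is closed.
The sequence is a \emph{layering} of $\cP$ if it obeys the following rule for each $j\in\{1,\dots,t\}$:
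\begin{quote}
If $j-1$ is not closed, then $L_j$ is held and $x_j$ has a neighbor in $W_{j-1}$.
\end{quote}

A free layer $L_j$ has score $(1,0,|L_j|)$.
A held layer has score $(0,-d_j,|L_j|)$, where $d_j$ is the number of components of $G[L_j\setminus\{x_j\}]$.
Scores are compared lexicographically.
Layerings are compared lexicographically by their sequences of scores, and a proper prefix of a sequence counts as smaller than the sequence.
Among all maximum packings and all of their layerings, fix a pair $\cP$ and $L_1,\dots,L_t$ that is largest in this order.

\medskip\noindent\emph{Claim.}
Let $0\le j\le t$, and let $\cP'$ be any maximum packing of which $L_1,\dots,L_j$ is a layering, with the same kinds and pivots.
Then $\cP'$ covers every good $v\notin U_j$ that has a neighbor in $W_j$.

\smallskip
Suppose that such a good $v$ is not covered.
It has a neighbor in some layer $L_p$ with $p\le j$, and this neighbor is not a pivot.
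Add $v$ to $L_p$.
If $L_p$ is held, add $v$ also to the corresponding member of $\cP'$; by monotonicity, the result is a maximum packing.
Now $L_1,\dots,L_{p-1},L_p\cup\{v\}$ is a layering.
Its last layer has the same kind as $L_p$ and is larger.
In the held case, $d_p$ has not increased, because $v$ is adjacent to $L_p\setminus\{x_p\}$.
This layering beats the chosen one, which proves the claim.

\medskip\noindent\emph{The layers partition $M$.}
Suppose that $U_t\ne M$.
If $t$ is not closed, choose $v\notin U_t$ with a neighbor in $W_t$.
By the claim, $v$ is covered by $\cP$.
If $t$ is closed, choose any $v\notin U_t$.
If $v$ lies in a member of $\cP$, that member is disjoint from all the layers, and we append it as a held layer with pivot $v$.
Otherwise $t$ is closed, and we append the free layer $\{v\}$.
In each case we obtain a larger layering, a contradiction.

Hence $U_t=M$, and the held layers are exactly the members of $\cP$.
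Let $S$ be the set of pivots, so that $|S|=\nu$.
Let $S_0$ be the set of pivots whose layers consist of a single good.

\medskip\noindent\emph{There are at most $c(G-S)$ free layers.}
If $L_j$ is free, then $j-1$ is closed.
Every edge leaving $W_{j-1}$ therefore ends at a pivot, so $G-S$ has no path from $W_{j-1}$ to $L_j$.
All earlier free layers are contained in $W_{j-1}$.
Thus distinct free layers lie in distinct components of $G-S$.

\medskip\noindent\emph{The light bundles.}
Fix an assignment of $\cP$, and let $i$ be an agent who receives nothing in it.
Every free layer is light for $i$, since otherwise we could add it to $\cP$.

Now let $L_j$ be a held layer with at least two goods, and let $Q$ be the vertex set of a component of $G[L_j\setminus\{x_j\}]$.
Both $Q$ and $L_j\setminus Q$ are nonempty and connected.
If either is acceptable to $i$, we may substitute it for $L_j$ and assign it to $i$.
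This gives a maximum packing $\cP'$ of which $L_1,\dots,L_{j-1}$ is still a layering.
We show that both cases are impossible.

\begin{itemize}
\item Case 1: $L_j\setminus Q$ is acceptable to $i$.
Then $L_1,\dots,L_{j-1},L_j\setminus Q$, with last pivot $x_j$, is a layering of $\cP'$.
The number $d_j$ has dropped by one, so this layering beats the chosen one.

\item Case 2: $Q$ is acceptable to $i$.
Then $x_j$ is not covered by $\cP'$.
If $j-1$ is not closed, then $x_j$ has a neighbor in $W_{j-1}$, contrary to the claim.
If $j-1$ is closed, then $L_1,\dots,L_{j-1},\{x_j\}$ is a layering of $\cP'$ whose last layer is free.
It beats the chosen layering, in which $L_j$ is held.
\end{itemize}

Hence each of the $|S\setminus S_0|$ held layers with at least two goods is the union of two bundles that are light for $i$.
Together with the free layers, these bundles have union $M\setminus S_0$, so (b) holds.
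\end{proof}

In alternative (b), the set $M\setminus S_0$ is nonempty because $m>n$.
So the cover contains at least one light bundle, and in particular $\theta_i>0$.
This makes the inequalities in our applications strict.

\subsection{Graphs That Are Not $n$-Connected}
\label{sec:low}

We can now state the main result.

\begin{theorem}
\label{thm:low}
Suppose that $G$ is not $n$-connected, and let $k=k(G,n)$.
Then $\PoC(G,n)=k$ and $\alpha(G,n)=1/k$.
Moreover, for any additive utilities, some connected allocation gives every agent at least $1/k$ of her MMS.
\end{theorem}

We prove the guarantee for the truncated proportional share and for all values of $k$, since this takes no more work.

\begin{proposition}
\label{prop:tps}
For any graph $G$ and any additive utilities, some connected allocation gives each agent $i$ at least $\beta\cdot\TPS(u_i,n)$, where
\[
\beta=\min\left\{\frac{1}{k(G,n)},\ \frac{n}{2n-1}\right\}.
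\]
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:cover} with the targets $\theta_i=\beta\cdot\TPS(u_i,n)$, and suppose that (b) holds for $i$, $S_0$, and $S$.
Write $z=\TPS(u_i,n)>0$, $\nu=|S|$, and $s=|S_0|$.
Cap agent $i$'s value for each good at $z$.
Then $M$ is worth at least $nz$, the set $S_0$ is worth at most $sz$, and each light bundle is worth less than $\beta z$.
Dividing by $z$ and using \eqref{eq:components}, we obtain
\begin{equation}
\label{eq:count}
n< s+2\beta(\nu-s)+\beta k+\beta(n-1-\nu).
\end{equation}

If $k\ge2$, then $\beta=1/k\le1/2$.
The right-hand side of \eqref{eq:count} is then at most
\[
s+(\nu-s)+1+(n-1-\nu)=n.
\]
If $k=1$, then $\beta=n/(2n-1)>1/2$, so $s\le2\beta s$.
The right-hand side is then at most
\[
2\beta\nu+\beta(n-\nu)=\beta(n+\nu)\le\beta(2n-1)=n.
\]
Both cases contradict \eqref{eq:count}, so (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
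We begin with the lower bound on the PoC.
Choose $S$ with $|S|=n-1$ and $c(G-S)=k$.
Let $u$ give value $k$ to each good in $S$, value $1$ to one good in each component of $G-S$, and value $0$ to all other goods.
The goods of value $1$ together are worth $k$, so $\MMS(u,n)=k$.
In a partition into $n$ connected bundles, some bundle avoids $S$.
It lies within one component of $G-S$ and is worth at most $1$.
Hence $\PoC(G,n)\ge k$.

For the other direction, note that $k\ge2$.
Since $\TPS\ge\MMS$, Proposition~\ref{prop:tps} gives every agent at least $1/k$ of her MMS.
By \eqref{eq:alpha},
\[
1/k\le\alpha(G,n)\le1/\PoC(G,n)\le1/k. \qedhere
\]
\end{proof}

Theorem~\ref{thm:low} reduces the computation of the price to counting components.
A path has $k=\min\{n,m-n+1\}$ and a star has $k=m-n+1$, which recovers the formulas of \citet{BeiIgLuSu22}.
For $n\ge3$, a cycle has price $\min\{n-1,m-n+1\}$.
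A graph of maximum degree $\Delta$ has $k\le1+(\Delta-1)(n-1)$, however many goods there are.
We can also say exactly when the earlier general bound is attained.

\begin{corollary}
\label{cor:vc}
We have $\PoC(G,n)=m-n+1$ if and only if $G$ has a vertex cover of size at most $n-1$.
In particular, computing the PoC is NP-hard when $n$ is part of the input.
\end{corollary}

\begin{proof}
Such a vertex cover exists exactly when deleting some $n-1$ vertices leaves only isolated vertices, that is, when $k=m-n+1$.
If $k\ge2$, the equivalence follows from Theorem~\ref{thm:low}.
If $k=1$, both conditions fail: we have $m-n+1\ge2$, while Proposition~\ref{prop:tps} and \eqref{eq:alpha} give $\PoC(G,n)<2$.
Hardness follows because vertex cover is NP-hard on connected graphs.
\end{proof}

For fixed $n$, on the other hand, $k(G,n)$ can be computed in polynomial time by trying all sets of $n-1$ vertices.

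\subsection{Graphs That Are $n$-Connected}
\label{sec:high}

On $n$-connected graphs, Proposition~\ref{prop:tps} already guarantees $n/(2n-1)$ of the MMS.
We now improve this to the best factor that is valid for the whole class.

\begin{theorem}
\label{thm:high}
Let $G$ be $n$-connected.
For any additive utilities, some connected allocation gives every agent at least $(n+1)/(2n)$ of her MMS.
Consequently,
\[
\PoC(G,n)\le\frac{2n}{n+1}\qquad\text{and}\qquad\alpha(G,n)\ge\frac{n+1}{2n}.
\]
Both are equalities if deleting some $n$ vertices of $G$ leaves at least $2n-1$ components, as is the case for $G=K_{n,2n-1}$.
\end{theorem}

For this theorem we need more control than Theorem~\ref{thm:cover} provides: one of the two light parts of each bundle should be a single good, and this good should avoid a prescribed set.
The next lemma supplies this.
Its proof is the cascade argument of \citet{Gyori78}, which we give in full because we need it in an abstract form.

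\begin{lemma}
\label{lem:cascade}
Let $t_0,\dots,t_\nu$ be distinct vertices of a graph $H$ that remains connected whenever at most $\nu$ vertices are deleted.
Let $\cF$ be a nonempty family of tuples $(V_0,\dots,V_\nu)$ of disjoint connected vertex sets, in which $t_j\in V_j$ for all $j$ and $V_j\ne\{t_j\}$ for $j\ge1$.
Suppose that a tuple stays in $\cF$ when one of its sets is enlarged by an adjacent vertex that lies in none of its sets.

Then some tuple in $\cF$ partitions the vertices of $H$ and has the following property.
For each $j\ge1$, there is a vertex $w_j\in V_j\setminus\{t_j\}$ such that $V_j\setminus\{w_j\}$ is connected, but replacing $V_j$ by $V_j\setminus\{w_j\}$ gives a tuple outside $\cF$.
\end{lemma}

\begin{proof}
Consider a tuple in $\cF$ and a sequence $y_1,\dots,y_p$, possibly empty, of distinct vertices of $V_1\cup\dots\cup V_\nu$.
Set $R_0=V_0$.
If $y_s\in V_j$, let $R_s$ be the vertex set of the component of $H[V_j\setminus\{y_s\}]$ that contains $t_j$, with $R_s=\emptyset$ if $y_s=t_j$.
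The sequence is a \emph{cascade} if each $y_s$ lies outside $R_0\cup\dots\cup R_{s-1}$ and has a neighbor in this union.
In a cascade,
\begin{equation}
\label{eq:nested}
R_a\cup\{y_a\}\subseteq R_b\qquad\text{whenever $a<b$ and $y_a,y_b$ lie in the same set $V_j$,}
\end{equation}
because $R_a\cup\{y_a\}$ is connected, contains $t_j$, and avoids $y_b$.

Choose a tuple in $\cF$ and a cascade that maximize $(|R_0|,\dots,|R_p|)$ lexicographically, where a proper prefix again counts as smaller.

\medskip\noindent\emph{Claim.}
Let $0\le s\le p$, and take any tuple in $\cF$ for which $y_1,\dots,y_s$ is a cascade with the same sets $R_0,\dots,R_s$.
Then every vertex with a neighbor in $R_0\cup\dots\cup R_s$ lies in a set of this tuple.

\smallskip
Suppose that a vertex $v$ violates this, and let $a$ be the least index such that $v$ has a neighbor in $R_a$.
Add $v$ to the set of the tuple that contains $R_a$.
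The new tuple is in $\cF$.
The sets $R_0,\dots,R_{a-1}$ are unchanged, since $v$ has no neighbor in them, while $R_a$ grows.
So $y_1,\dots,y_a$ is a cascade with a larger sequence of sizes, a contradiction.
This proves the claim.

\medskip
Let $R=R_0\cup\dots\cup R_p$.
Let $Z$ consist of the last cascade vertex in each set $V_j$ that contains a cascade vertex.
By \eqref{eq:nested}, the set $Z$ is disjoint from $R$, and all other cascade vertices belong to $R$.

Consider a vertex $v\notin R$ with a neighbor in $R$.
By the claim, $v\in V_1\cup\dots\cup V_\nu$.
If $v\notin Z$, then we could append $v$ to the cascade, contrary to maximality.
Hence $R$ is a nonempty union of components of $H-Z$.
Since $|Z|\le\nu$, the graph $H-Z$ is connected, and so $R\cup Z$ contains every vertex of $H$.

It follows that the tuple is a partition and that each $V_j$ with $j\ge1$ contains a cascade vertex.
Let $w_j=y_s$ be the last one.
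By \eqref{eq:nested}, we have $V_j=R_s\cup\{w_j\}$.
Thus $V_j\setminus\{w_j\}$ is connected, and $w_j\ne t_j$ because $V_j\ne\{t_j\}$.

Finally, suppose that replacing $V_j$ by $R_s$ gives a tuple in $\cF$.
By \eqref{eq:nested}, the sequence $y_1,\dots,y_{s-1}$ is a cascade for this tuple, with the same sets $R_0,\dots,R_{s-1}$.
The vertex $y_s$ has a neighbor in their union but lies in no set of the tuple.
This contradicts the claim.
\end{proof}

We will choose the vertices $t_j$ according to the utilities of agent~$1$ alone.
This suffices because any unserved agent turns out to accept every allocated bundle, so she can trade places with agent~$1$.

\begin{proof}[Proof of Theorem~\ref{thm:high}]
We begin with tightness.
Suppose that $|S|=n$ and $c(G-S)\ge2n-1$.
Let $u$ give value $1$ to each good in $S$, value $n$ to $2n-1$ goods in distinct components of $G-S$, and value $0$ to all other goods.
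We can form $n-1$ pairs of goods of value $n$ and join the remaining one with $S$, so $\MMS(u,n)=2n$.
Now take a partition into $n$ connected bundles.
If some bundle avoids $S$, it is worth at most $n$.
Otherwise each bundle contains exactly one good of $S$, and some bundle contains at most one good of value $n$.
In either case some bundle is worth at most $n+1$.
Hence $\PoC(G,n)\ge2n/(n+1)$.
By \eqref{eq:alpha}, it remains to prove the guarantee.

\medskip\noindent\emph{Reductions.}
Let $\theta=(n+1)/(2n)$.
We use induction on $n$, starting from the trivial case of one agent who takes all the goods.
Suppose that some agent values a single good $g$ at $\theta$ times her MMS or more, and give $g$ to her.
The graph $G-g$ is $(n-1)$-connected.
Every other agent has $n-1$ bundles of a maximin partition that avoid $g$, so her MMS in the smaller instance is at least her original MMS.
The factor for $n-1$ agents is larger than $\theta$, and we are done by induction.

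We may therefore assume that there is no such good.
In particular, every MMS is positive.
For each agent, scale her utilities so that her MMS is $1$, and then lower the values of goods until each bundle of a fixed maximin partition is worth exactly $1$.
It suffices to give each agent value at least $\theta$ under these new utilities, and we use $\theta$ as the target of every agent.
Now $u_i(M)=n$ for all $i$, and every single good is light for every agent.
Agent~$1$ values at most $n$ goods above $1/2$, since each bundle of her partition contains at most one such good.
Choose a set of $n$ goods, called \emph{terminals}, that includes all of these.

\medskip\noindent\emph{Applying the lemma.}
Let $\nu$ be the largest number of disjoint connected bundles that each contain exactly one terminal and can be assigned to distinct agents who accept them.
If $\nu=n$ we are done, so suppose that $\nu\le n-1$.
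Let $t_1,\dots,t_\nu$ be the terminals in one such collection of bundles, and let $t_0$ be another terminal.
Obtain $H$ from $G$ by deleting the remaining $n-1-\nu$ terminals.
Then $H$ remains connected whenever at most $\nu$ vertices are deleted.

Let $\cF$ consist of all tuples $(V_0,\dots,V_\nu)$ of disjoint connected bundles in $H$, with $t_j\in V_j$, such that $V_1,\dots,V_\nu$ can be assigned to distinct agents who accept them.
This family satisfies the hypotheses of Lemma~\ref{lem:cascade}.
Take the tuple and the goods $w_1,\dots,w_\nu$ that the lemma provides.
No $w_j$ is a terminal.

Let $i$ be any agent who is left out by some assignment of $V_1,\dots,V_\nu$.
The bundle $V_0$ is light for $i$ by the maximality of $\nu$.
Each $V_j\setminus\{w_j\}$ with $j\ge1$ is also light for $i$.
Otherwise we could assign it to $i$ and drop the owner of $V_j$, which would show that the modified tuple is in $\cF$.
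Thus $M$ is partitioned into $n+\nu$ bundles that are light for $i$: the bundle $V_0$, the $\nu$ bundles $V_j\setminus\{w_j\}$, the $\nu$ singletons $\{w_j\}$, and the $n-1-\nu$ singletons formed by the deleted terminals.

\medskip\noindent\emph{Trading places with agent~$1$.}
The partition gives $n<(n+\nu)\theta$.
Since $(2n-2)\theta=(n^2-1)/n<n$, we must have $\nu=n-1$.
For each $j\ge1$, the complement of $V_j$ then consists of $2n-3$ light bundles, so
\[
u_i(V_j)>n-(2n-3)\theta=\frac{n+3}{2n}>\theta.
\]
Hence $i$ accepts all of $V_1,\dots,V_{n-1}$.
If $i\ne1$, we reassign agent~$1$'s bundle to $i$.
In either case, some assignment leaves out agent~$1$.

It follows that the $n$ bundles $V_0,V_1\setminus\{w_1\},\dots,V_{n-1}\setminus\{w_{n-1}\}$ are light for agent~$1$.
Moreover, $u_1(w_j)\le1/2$ for every $j$, because $w_j$ is not a terminal.
We conclude that
\[
n=u_1(M)<n\theta+\frac{n-1}{2}=n,
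\]
a contradiction.
\end{proof}

Theorems~\ref{thm:low} and~\ref{thm:high} together show that the possible prices have a gap.

\begin{corollary}
The PoC of $G$ is at most $2n/(n+1)$ if $G$ is $n$-connected, and it is an integer that is at least $2$ otherwise.
More than half of the MMS can be guaranteed to all agents if and only if $G$ is $n$-connected.
\end{corollary}

\section{Other Benchmarks and Utilities}
\label{sec:other}

\subsection{Truncated Proportional Share}

For the truncated proportional share, we can give the exact answer on $n$-connected graphs as well.

\begin{theorem}
\label{thm:tps}
Let $m\ge2n-1$.
The largest fraction of the TPS that connected allocations of $G$ can guarantee to all agents with additive utilities is
\[
\min\left\{\frac1{k(G,n)},\ \frac{n}{2n-1}\right\}.
\]
\end{theorem}

\begin{proof}
The guarantee is Proposition~\ref{prop:tps}.
Give all agents the utility function from the proof of Theorem~\ref{thm:low}.
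Then every TPS is at least $k$ and some agent receives at most $1$, so $1/k$ cannot be exceeded.
Next, let all agents value the same $2n-1$ goods at $1$ and the other goods at $0$.
Then every TPS is $(2n-1)/n$ and some agent receives at most $1$, so $n/(2n-1)$ cannot be exceeded.
\end{proof}

The factor $n/(2n-1)$ is also the optimal one without connectivity constraints \citep{BabaioffEzFe22}.
For this benchmark, therefore, connectivity costs nothing in the worst case precisely when the graph is $n$-connected.

\subsection{Subadditive Utilities}
\label{sec:subadditive}

\citet{BeiIgLuSu22} asked how their guarantees change beyond additive utilities.
A monotone function $u$ is \emph{subadditive} if $u(X\cup Y)\le u(X)+u(Y)$ for all bundles $X$ and $Y$.
The same graph parameter governs this larger class, up to a term that depends only on $n$.

\begin{theorem}
\label{thm:subadditive}
For any graph $G$ and any subadditive utilities, some connected allocation gives every agent at least $1/(k+2n-2)$ of her MMS, where $k=k(G,n)$.
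Consequently, the supremum of $\MMS(u,n)/\GMMS(G,u,n)$ over subadditive $u$ lies between $k$ and $k+2n-2$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:cover} with $\theta_i=\MMS(u_i,n)/(k+2n-2)$, and suppose that (b) holds.
By \eqref{eq:components}, the number of light bundles in the cover is at most
\[
2|S|+k+(n-1-|S|)\le k+2n-2.
\]
Subadditivity then gives $u_i(M\setminus S_0)<\MMS(u_i,n)$.
However, $|S_0|\le n-1$, so some bundle of agent $i$'s maximin partition is contained in $M\setminus S_0$.
This contradicts monotonicity, so (a) holds.

Applying the guarantee to identical agents gives the upper bound on the supremum.
The lower bound follows from the additive instance in the proof of Theorem~\ref{thm:low}.
\end{proof}

\section{Conclusion and Future Work}

We have shown that the fairness lost to connectivity is governed by separators with fewer vertices than there are agents.
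When such a separator exists, the one that leaves the most components determines both the price of connectivity and the optimal MMS guarantee.
When none exists, the price is at most $2n/(n+1)$, and this bound is tight.

Three questions remain.
The first is algorithmic: can the allocations in Theorems~\ref{thm:low} and~\ref{thm:high} be found in polynomial time?
Corollary~\ref{cor:vc} does not rule this out, since an algorithm need not compute $k(G,n)$.
The techniques of \citet{HajiaghayiJaKaMo26} may help here.

The second concerns individual $n$-connected graphs, whose prices we have only located in the interval $[1,2n/(n+1)]$.
For two agents, \citet{BeiIgLuSu22} showed that the price in this range is sensitive to linkage properties that vertex connectivity does not capture.

The third is whether the term $2n-2$ in Theorem~\ref{thm:subadditive} can be reduced, either for all subadditive utilities or for submodular ones.

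\begin{thebibliography}{99}

\bibitem[Babaioff et~al.(2022)]{BabaioffEzFe22}
M.~Babaioff, T.~Ezra, and U.~Feige.
On best-of-both-worlds fair-share allocations.
In \emph{Proceedings of WINE}, 2022.

\bibitem[Bei et~al.(2022)]{BeiIgLuSu22}
X.~Bei, A.~Igarashi, X.~Lu, and W.~Suksompong.
The price of connectivity in fair division.
\emph{SIAM Journal on Discrete Mathematics}, 36(2), 2022. arXiv:1908.05433.

\bibitem[Bei et~al.(2024)]{BeiLaLuSu24}
X.~Bei, A.~Lam, X.~Lu, and W.~Suksompong.
Welfare loss in connected resource allocation.
In \emph{Proceedings of IJCAI}, 2024.

\bibitem[Bei et~al.(2026)]{BeiHuSu26}
X.~Bei, H.~Hummel, and W.~Suksompong.
Ordinal maximin guarantees in graphical cake cutting.
arXiv:2612.14111, 2026.

\bibitem[Bil\`o et~al.(2022)]{BiloCaFl22}
V.~Bil\`o, I.~Caragiannis, M.~Flammini, A.~Igarashi, G.~Monaco, D.~Peters, C.~Vinci, and W.~S. Zwicker.
Almost envy-free allocations with connected bundles.
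\emph{Games and Economic Behavior}, 131, 2022.

\bibitem[Bla\v{z}ej et~al.(2025)]{BlazejDeLo25}
V.~Bla\v{z}ej, M.~D\k{e}bski, Z.~Lonc, M.~Piecyk, and P.~Rz\k{a}\.{z}ewski.
On approximate MMS allocations on restricted graph classes.
arXiv:2508.06343, 2025.

\bibitem[Bousquet et~al.(2026)]{BousquetCoToZe26}
N.~Bousquet, F.~Connor, A.~Totschnig, and S.~Zeitoun.
Fair division of graphs: Beyond traceability.
arXiv:2608.29902, 2026.

\bibitem[Bouveret et~al.(2017)]{BouveretCeEl17}
S.~Bouveret, K.~Cechl\'arov\'a, E.~Elkind, A.~Igarashi, and D.~Peters.
Fair division of a graph.
In \emph{Proceedings of IJCAI}, 2017.

\bibitem[Budish(2011)]{Budish11}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\emph{Journal of Political Economy}, 119(6), 2011.

\bibitem[Casel et~al.(2021)]{CaselFrIs21}
K.~Casel, T.~Friedrich, D.~Issac, A.~Niklanovits, and Z.~Zeif.
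Balanced crown decomposition for connectivity constraints.
In \emph{Proceedings of ESA}, 2021. arXiv:2011.04528.

\bibitem[Chandran et~al.(2018)]{ChandranChIs18}
L.~S. Chandran, Y.~K. Cheung, and D.~Issac.
Spanning tree congestion and computation of generalized Gy\H{o}ri--Lov\'asz partition.
In \emph{Proceedings of ICALP}, 2018.

\bibitem[Chen et~al.(2007)]{ChenKlLo07}
J.~Chen, R.~D. Kleinberg, L.~Lov\'asz, R.~Rajaraman, R.~Sundaram, and A.~Vetta.
(Almost) tight bounds and existence theorems for single-commodity confluent flows.
\emph{Journal of the ACM}, 54(4), 2007.

\bibitem[Gy\H{o}ri(1978)]{Gyori78}
E.~Gy\H{o}ri.
On division of graphs to connected subgraphs.
In \emph{Combinatorics (Proceedings of the Fifth Hungarian Colloquium, Keszthely, 1976)}. North-Holland, 1978.

\bibitem[Hajiaghayi et~al.(2026)]{HajiaghayiJaKaMo26}
M.~T. Hajiaghayi, M.~JafariRaviz, A.~Kaviani, and S.~Mohammadkhani.
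Breaking the exponential barrier: The first polynomial-time algorithm for the Gy\H{o}ri--Lov\'asz theorem.
arXiv:2608.30945, 2026.

\bibitem[Hoyer and Thomas(2016)]{HoyerTh16}
A.~Hoyer and R.~Thomas.
The Gy\H{o}ri--Lov\'asz theorem.
arXiv:1605.01474, 2016.

\bibitem[Kurokawa et~al.(2018)]{KurokawaPrWa18}
D.~Kurokawa, A.~D. Procaccia, and J.~Wang.
Fair enough: Guaranteeing approximate maximin shares.
\emph{Journal of the ACM}, 65(2), 2018.

\bibitem[Lonc(2023)]{Lonc23}
Z.~Lonc.
Approximating fair division on $d$-claw-free graphs.
In \emph{Proceedings of IJCAI}, 2023.

\bibitem[Lonc and Truszczynski(2020)]{LoncTr20}
Z.~Lonc and M.~Truszczynski.
Maximin share allocations on cycles.
\emph{Journal of Artificial Intelligence Research}, 69, 2020.

\bibitem[Lov\'asz(1977)]{Lovasz77}
L.~Lov\'asz.
A homology theory for spanning trees of a graph.
\emph{Acta Mathematica Academiae Scientiarum Hungaricae}, 30, 1977.

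\end{thebibliography}

\end{document}
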